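# Exact gap and smooth equation of state for the BCS–BEC evolution of a zero-range Fermi gas with spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the balanced three-dimensional Fermi gas with contact attraction and Rashba–Dresselhaus coupling, without the saddle point approximation. A pair source of arbitrarily small strength $\delta$ breaks the particle-number symmetry. We prove that the many-body ground state is unique and has a gap of at least $c\delta$ at every scattering length, unitarity included. The constant $c$ is independent of the volume and of the ultraviolet cutoff. We also bound all derivatives of the energy density with respect to the chemical potential, the inverse scattering length and the spin-orbit couplings, uniformly in the same sense. These bounds exclude transitions of every order, including infinite order, at any $\delta>0$.

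Ultracold atoms allow a single Fermi system to be followed from weakly bound Cooper pairs to a condensate of molecules. Synthetic spin-orbit coupling adds a second control parameter, which mixes singlet and triplet pairing and can itself bind molecules [1]. It is natural to ask whether a phase transition occurs along the way. Han and Sá de Melo [2] found that the saddle point quasiparticles of the balanced gas are gapped at all couplings, and inferred that the evolution is a crossover. Later work added fluctuations [3] and, in two dimensions, quantum Monte Carlo calculations [4].

Exact statements on this question have concerned lattice models. Xu and Wei [5] extended Lieb's uniqueness theorem [6] to time-reversal-invariant hopping. The closest result to ours is the fermionic Lee–Yang theorem of Rayudu, Misawa, Zhao and Takahashi [7], which builds on work for spins [8] (see also [9]). It gives a gap of at least $\delta/8$ for the attractive Hubbard model, with spin-orbit coupling, in a uniform on-site pairing field $\delta$.

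That bound does not survive the zero-range limit. An on-site field of fixed strength makes the energy density diverge as the lattice spacing tends to zero. A physical source must decay at large momentum, and the bound of [7] is then proportional to the smallest value of its form factor, which tends to zero. Stability of point interactions is treated in [10], but we know of no gap or smoothness theorem across the crossover for them.

Here we prove both. We deform the Hamiltonian, inside a region free of Lee–Yang zeros, until the vacuum becomes stable. There we show that the zeros keep a cutoff-independent distance from $\delta=0$. This is the main new step, and it adapts the barrier method of Marcus, Spielman and Srivastava [11] to the imaginary-time Schrödinger equation. We then carry the gap and the smoothness back to the physical gas by subharmonicity, following Lebowitz and Penrose [12].

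***Hamiltonian:*** We set $\hbar=2m=1$ and regularize the interaction on a periodic cubic lattice with spacing $\ell$, side $L\ge1$, volume $V=L^3$ and $n$ sites. The one-particle Hamiltonian is $h(\mathbf k)=\varepsilon(\mathbf k)-\mu-\mathbf h_\perp(\mathbf k)\cdot\boldsymbol\sigma$, where

$$\varepsilon=\frac4{\ell^2}\sum_i\sin^2\frac{k_i\ell}2,\qquad \mathbf h_\perp=\big((v_D-v_R)\tilde k_y,\ (v_D+v_R)\tilde k_x,\ 0\big),\qquad \tilde k_i=\frac{\sin k_i\ell}{\ell}.$$

Let $b_x=c_{x\downarrow}c_{x\uparrow}$ and $\mathcal C=\ell^{-3}\sum_xb_x^\dagger b_x$, and let $d\Gamma$ denote second quantization. We consider

$$H=d\Gamma(h)-g\,\mathcal C-\delta\sum_{\mathbf k}\chi(\mathbf k)\big(c^\dagger_{\mathbf k\uparrow}c^\dagger_{-\mathbf k\downarrow}+\text{h.c.}\big),\qquad \frac1g=-\frac1{8\pi a_s}+\int_{\rm BZ}\frac{d^3k}{(2\pi)^3\,2\varepsilon}.$$

The form factor is $\chi=e^{-\varepsilon}$, so the range of the source is the unit of length. The source changes the ground-state energy density $e$ by at most a constant times $\delta$, uniformly in $L$ and $\ell$.

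Fix any $K\ge1$. Constants $c,C,\ell_0>0$ depend only on $K$ unless stated otherwise.

**Theorem 1.** *Let $\mu\le K$, $1/a_s\le K$, $|v_R|,|v_D|\le K$, $\ell\le\ell_0$ and $0<\delta\le1$. Then $H$ has a unique ground state in Fock space, and all other states lie at least $c\delta$ above it.*

**Theorem 2.** *Let $\kappa=(\mu,1/a_s,v_R,v_D)\in[-K,K]^4$, $\ell\le\ell_0$ and $0<\delta\le1$. There is a constant $C_\delta$, independent of $L$, $\ell$ and $\kappa$, such that along every unit direction $\hat\kappa$,*

$$|\partial_{\hat\kappa}^k e|\le\big[C_\delta\,k\log(k+1)\big]^k\qquad(k\ge1).$$

By the Arzelà–Ascoli theorem, every sequence $L\to\infty$, $\ell\to0$ has a subsequence along which $e$ converges with all its derivatives. Since $\sum 1/(k\log k)$ diverges, the Denjoy–Carleman theorem makes each limit quasi-analytic: on any line it is determined by its Taylor series at one point.

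***Pair generating function:*** Let $\Theta$ be one-particle time reversal, with $\Theta^2=-1$. Let $\mathcal A_{\mathbb R}$ be the Hermitian one-particle operators commuting with $\Theta$, and $\mathcal A=\mathcal A_{\mathbb R}+i\mathcal A_{\mathbb R}$. We write $\operatorname{tr}=\frac12\operatorname{Tr}$ and $I(Y)=\operatorname{tr}Y/V$. Every $Y\ge0$ in $\mathcal A_{\mathbb R}$ is a sum of mutually orthogonal terms $P_\phi=|\phi\rangle\langle\phi|+|\Theta\phi\rangle\langle\Theta\phi|$.

Define $B^\dagger(Y)=\frac12\sum_ic^\dagger(Y\phi_i)c^\dagger(\Theta\phi_i)$ for an orthonormal basis $\phi_i$, and $B(Y)=B^\dagger(Y^\dagger)^\dagger$. Both are linear in $Y$, and $B^\dagger(P_\phi)=c^\dagger(\phi)c^\dagger(\Theta\phi)$. If $P_x$ projects on site $x$, then $B(P_x)=b_x$.

We introduce a parameter $\lambda$ that raises the energy of slow particles:

$$H(\delta,\lambda)=H_1-\delta\,[B^\dagger(\chi)+B(\chi)],\qquad H_1=d\Gamma(\xi)-g\,\mathcal C,\qquad \xi=h+\lambda\chi .$$

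The physical Hamiltonian is $H(\delta,0)$. We work in the sector of even particle number $N$ unless stated otherwise.

A vector $\psi$ is determined by the polynomial $f(a)=\langle0|e^{B(a)}|\psi\rangle$ on $\mathcal A$, of degree at most $n$. Write $Df[Y]$ for a directional derivative. The anticommutation relations give

$$B(Y):f\mapsto Df[Y],\qquad d\Gamma(Y):f\mapsto Df[Ya+aY],\qquad B^\dagger(Y):f\mapsto\operatorname{tr}(aY)f-Df[aYa].\tag{1}$$

Call $\psi$ *stable* if $f$ has no zeros in the tube $\mathcal T=\{a:a+a^\dagger>0\}$. The vacuum is stable. Define

$$Z_\beta(a,w)=\langle0|e^{B(a)}e^{-\beta H(\delta,\lambda)}e^{B^\dagger(w)}|0\rangle,\qquad \mathcal D=\{(\delta,\lambda)\in\mathbb C^2:|\operatorname{Im}\lambda|<\operatorname{Re}\delta\}.$$

The next lemma is a coherent-state form of the theorem of [7]. Its proof is a contraction argument of Asano–Lieb–Sokal type [13].

**Lemma 1.** *Stability is preserved by*

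1. *$e^{sB(Y)}$ and $e^{sB^\dagger(Y)}$, for $Y\ge0$ and $\operatorname{Re}s\ge0$;*
2. *$e^{d\Gamma(Y)}$, for $Y\in\mathcal A_{\mathbb R}$;*
3. *$e^{\gamma b_x^\dagger b_x}$, for $\gamma>0$.*

*For $g>0$, $(\delta,\lambda)\in\mathcal D$ and $a,w\in\mathcal T$, one has $Z_\beta(a,w)\ne0$.*

*Proof.* In (1) we may take $Y=P=P_\phi$. The operators in (1) and (2) replace $f(a)$ by

$$f(a+sP),\qquad [1+s\operatorname{tr}(aP)]\,f\big((a^{-1}+sP)^{-1}\big),\qquad f(e^Yae^Y).$$

The arguments stay in $\mathcal T$, and the prefactor is nonzero because $\operatorname{Re}\operatorname{tr}(aP)>0$.

For (3), write $e^{\gamma b^\dagger b}=1+\gamma'b^\dagger b$ with $\gamma'>0$. Fix $a\in\mathcal T$. The polynomial of $e^{sb^\dagger}e^{tb}\psi$, divided by $f(a)$, equals $1+ps+qt+p''st$. It is nonzero for $\operatorname{Re}s,\operatorname{Re}t\ge0$, and taking $t=0$ shows that $p=0$ or $\operatorname{Re}p>0$. If $1+\gamma'p''=0$, it vanishes at $t=\gamma'(1+ps)/(s-\gamma'q)$. This $t$ has positive real part for large real $s$, a contradiction.

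Finally, put

$$X_\pm=e^{\pm iB(1)}B^\dagger(\chi)e^{\mp iB(1)}=B^\dagger(\chi)+B(\chi)\mp i\,d\Gamma(\chi)\pm i\operatorname{tr}\chi .$$

By (1), $e^{sX_\pm}$ preserves stability for $s\ge0$. Up to a constant, $-H(\delta,\lambda)$ is the sum of $\sum_\pm\frac12(\operatorname{Re}\delta\pm\operatorname{Im}\lambda)X_\pm$ and generators of types (1)–(3). The vector $e^{B^\dagger(w)}|0\rangle$ is stable by (1). The Trotter formula and Hurwitz's theorem finish the proof. ∎

***Stabilizing the vacuum:*** The only two-body information we need is the following. Put $K'=K+30$.

**Lemma 2.** *There are $\lambda_0,\ell_0>0$ with the following property. For $\mu,1/a_s,|v_R|,|v_D|\le K'$, $\lambda\ge\lambda_0$ and $\ell\le\ell_0$, one has $g>0$ and*

$$2\xi\alpha-gI(\alpha)\ \ge\ 2\alpha+\chi+g.\tag{2}$$

*Here $\alpha\in\mathcal A_{\mathbb R}$ is translation invariant, commutes with $\xi$ and $\chi$, satisfies $0<\alpha\le1$, and is independent of $\mu$ and $\lambda$.*

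*Proof.* Let $\xi_0$ be $\xi$ at $\mu=K'$, $\lambda=\lambda_0$, and put $\alpha=(1+\chi)/[2(\xi_0-1)]$. Then (2) follows from $1/g\ge1+I(\alpha)$.

We have $|\mathbf h_\perp|\le2K'\sqrt\varepsilon$. Thus, for $M$ large and $\varepsilon>M^2$, we have $\xi_0-1\ge(\varepsilon+1)/2$ for every $\lambda_0\ge0$. The term linear in $\mathbf h_\perp$ cancels in the spin trace, so there

$$\operatorname{tr}\alpha(\mathbf k)\le\frac1{2(\varepsilon+1)}+\frac C{(\varepsilon+1)^2}.$$

Choose $\lambda_0=\lambda_0(M)$ so that $\xi_0-1\ge4(\varepsilon+1)$ for $\varepsilon\le M^2$. In that region $\alpha\le1/[4(\varepsilon+1)]$. For $\ell\le1/M$ we obtain

$$I(\alpha)\le\frac1V\sum_{\mathbf k}\frac1{2(\varepsilon+1)}+C-\frac1{4V}\sum_{\varepsilon\le M^2}\frac1{\varepsilon+1}\le\int_{\rm BZ}\frac{d^3k}{(2\pi)^3\,2\varepsilon}+C-cM .$$

The last step uses the midpoint rule, the bound $|D^2(\varepsilon+1)^{-1}|\le C(\varepsilon+1)^{-2}$, and $L\ge1$. The constants do not depend on $M$, so a large $M$ gives the claim. ∎

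***Zeros at weak source:*** Choose $0<r\le1/4$, independent of $L$ and $\ell$, with $rI(\chi)\le0.01$.

**Proposition 3.** *Assume (2). There is $\rho>0$, depending only on $\alpha$, $L$ and $\ell$, such that $Z_\beta(a,w)$, computed with $H+\nu N$ in place of $H$, is nonzero whenever*

$$\beta\ge0,\qquad|\delta|<r,\qquad\operatorname{Re}\nu\ge0,\qquad\|a\|,\|w\|<\rho .$$

We use a consequence of Gårding's theorem on hyperbolic polynomials [14].

**(G)** Let $F$ be a real polynomial with no zeros whose imaginary part lies in an open convex cone $\Omega$. Suppose that $F(x_0+yx_1)\ne0$ for all $y\ge0$, where $x_0$ is real and $x_1\in\Omega$. Then $F$ has no zeros with real part in $x_0+\overline\Omega$.

Indeed, the homogenization of $F$ is hyperbolic in the direction $(0,x_1)$, and its hyperbolicity cone contains $(0,\Omega)$ and $(1,x_0)$. Gårding's theorem says that this cone is convex and that the tube over it is free of zeros.

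*Proof of Proposition 3.* Adding $\operatorname{Re}\nu$ to $\xi$ preserves (2), so we take $\nu$ imaginary. The first three steps concern the real evolution

$$\partial_\tau\psi=-H_1\psi+s[B^\dagger(\chi)-B(\chi)]\psi,\qquad\psi_0=e^{s'B^\dagger(1)}|0\rangle,\tag{3}$$

with $0<s\le r$ and $0<s'\le\rho_0$. The number $\rho_0\le\frac12\min\operatorname{spec}\alpha$ will be taken small.

*Step 1: signs.* Multiplying $\psi$ by $i^{N/2}$ replaces $f(a)$ by $f(ia)$ and makes all sources in (3) imaginary. By Lemma 1, the real polynomial $f=f_\tau$ therefore has no zeros with $\operatorname{Im}a>0$. In particular $y\mapsto f(y\alpha)$ has only real roots.

Suppose these roots all lie below $-z$, where $0<z\le1$, and put $A=z\alpha$ and $u=\log f$. By (G), $f$ has no zeros on $\{a\ge-A\}$. At $a=-A$, for all $Y,R\ge0$,

$$Du[Y]\ge0,\qquad D^2u[Y,R]\le0,\qquad D^3u[Y,R,R]\ge0.\tag{4}$$

To see this, take $Y,R>0$, which suffices by continuity. The rational function $y\mapsto Du(-A+yR)[Y]$ is finite and nonnegative for $y\ge0$. Its imaginary part is nonpositive for $\operatorname{Im}y>0$. Hence it equals $m_0+\sum_jm_j/(y+y_j)$ with $m_j\ge0$ and $y_j>0$, which gives (4).

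*Step 2: the barrier.* At $a=-A$ define

$$\Phi=Du[A]/V,\qquad\Phi_2=Du[A^2]/V\le\Phi,\qquad\Delta=g\,Du[1]/V\ge0 .$$

Let $U=g\ell^{-3}$ and $W=2\xi A-gI(A)$. By (1), $b_x^\dagger b_x$ acts as

$$f\mapsto\operatorname{tr}(aP_x)Df[P_x]-D^2f[P_x,aP_xa].$$

Both $B(P_x)$ and $B(\alpha P_x\alpha)$ square to zero. So for any $\vartheta>0$,

$$D^2f[P_x,AP_xA]=\tfrac12D^2f[R_x,R_x],\qquad R_x=z(\vartheta P_x+\alpha P_x\alpha/\vartheta)\ge0 .$$

Equation (3) at $a=-A$ becomes

$$\partial_\tau u=Du[W-s\chi-sA\chi A]-s\operatorname{tr}(A\chi)-\frac U2\sum_x\big\{D^2u[R_x,R_x]+Du[R_x]^2\big\}.$$

Apply $-z\partial_z$ at fixed $\vartheta$. The left side becomes $V\partial_\tau\Phi$. The last term becomes

$$U\sum_x\Big\{-\tfrac12D^3u[A,R_x,R_x]+D^2u[R_x,R_x]-Du[R_x]\,D^2u[A,R_x]+Du[R_x]^2\Big\}.$$

The first two terms in the braces are nonpositive by (4). By translation invariance, $Du[P_x]$ and $Du[\alpha P_x\alpha]$ do not depend on $x$. Choose $\vartheta^2=Du[\alpha P_x\alpha]/Du[P_x]$. Then

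$$U\sum_xDu[R_x]\,R_x=2g\Phi_2+2\Delta A^2,\qquad U\sum_xDu[R_x]^2=4V\Delta\Phi_2 .$$

Now let the point move according to

$$\dot z=\zeta z,\qquad\zeta=1-z-2\Delta,\qquad z(0)=1 .$$

This keeps $z\le1$ and adds $\zeta(Du[A]-D^2u[A,A])$ to $V\dot\Phi$. Altogether,

$$V\dot\Phi\le D^2u[A,Y_1]-Du[Y_2]+s\operatorname{tr}(A\chi)+4V\Delta\Phi_2,$$

where

$$Y_1=W-s\chi-sA\chi A-2g\Phi_2-2\Delta A^2-\zeta A,\qquad Y_2=W-2sA\chi A-\zeta A .$$

By (2), $W\ge2A+z\chi+zg$. Also $A\chi A\le\chi$ and $A^2\le A$. As long as $z>1/2$ and $\Phi<0.02$, it follows that $Y_1\ge0$ and $Y_2\ge A+zg$. Using (4) again,

$$\dot\Phi\le0.01-\Phi-\Delta/4,\qquad\frac d{d\tau}(8\Phi-\log z)\le0.08-(1-z).\tag{5}$$

The quantity $\Delta$, for which we have no cutoff-independent pointwise bound, has cancelled in the second inequality.

*Step 3: no root crosses the barrier.* Choose $\rho_0$ so that $\Phi(0)\le0.01$. Continue the solution as long as $z>1/2$, $\Phi<0.02$, and $f(y\alpha)$ has degree $n$ with all roots $y_j<-z$. These conditions hold at $\tau=0$.

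The first inequality in (5) gives $\Phi\le0.01$. If $8\Phi-\log z$ reached $1/2$, we would have $z\le0.66$, and its derivative would be negative. Hence $z\ge e^{-1/2}$. Since

$$V\Phi=\sum_j\frac z{-z-y_j},$$

the roots stay a fixed distance from $-z$. Also $\Delta$ stays bounded, because $A\ge\rho_0$.

It remains to check that no root escapes through infinity. The leading coefficient is a positive multiple of $q(\tau)=\langle{\rm full}|\psi\rangle$, where $|{\rm full}\rangle=B^\dagger(1)^n|0\rangle/n!$ is the filled state. Write $\chi=\sum_j\chi_j\Pi_j$ with projections $\Pi_j$ on Kramers pairs. Then

$$\dot q=-E_{\rm full}\,q+s\sum_j\chi_j\lim_{y\to\infty}y^{1-n}f\big(y(1-\Pi_j)\big).$$

The limits are nonnegative, since $f>0$ on $\{a\ge0\}$. Thus $q$ stays positive, and all the conditions persist for every $\tau$. In particular,

$$f_\beta(-s'1)\ne0.\tag{6}$$

*Step 4: complex sources.* Choose $Q_i>0$ that span $\mathcal A_{\mathbb R}$ and sum to $1$. Consider the real polynomial

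$$F(x,x',y,y')=\langle0|e^{B(a)}\prod_{j=1}^J\Big[e^{\frac\beta Jrx_jB^\dagger(\chi)}\,e^{-\frac\beta Jrx'_jB(\chi)}\,e^{-\frac\beta JH_1}\Big]e^{B^\dagger(w)}|0\rangle,$$

with $w=\rho_0\sum y_iQ_i$ and $a=-\rho_0\sum y_i'Q_i$. By Lemma 1 and conjugation with $i^{N/2}$, it has no zeros when all variables lie in the upper half-plane.

On the diagonal, where all variables equal $\theta\in[-1,1]$, $F$ is even in $\theta$. As $J\to\infty$ it converges uniformly to the quantity (6) with $s=|\theta|r$ and $s'=|\theta|\rho_0$, which equals $1$ at $\theta=0$. So for large $J$ it has no zeros on the diagonal.

Substitute $(t-1)/(t+1)$ for each variable, clear denominators, and apply (G) to the positive orthant. This shows that $F$ has no zeros in the open unit polydisc. A similar passage from an arc to a disc appears in [15].

Finally, in the interaction picture an imaginary $\nu$ multiplies the two sources by the phases $e^{\pm2\nu\tau}$, and $a$ by a phase. These values lie in the polydisc. Hurwitz's theorem as $J\to\infty$ proves the proposition, since $Z_\beta=1$ at $\delta=0$, $a=w=0$. ∎

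***Excitation spectrum:*** We now transport information from the set

$$\mathcal B=[r/2,3r/4]\times[\lambda_0,\lambda_0+1]\subset\mathcal D$$

to the physical points $(\delta,0)$.

**Lemma 4.** *Let $F$ be holomorphic on $\mathcal D$, with $|F|\le e^{-X}$ on $\mathcal B$ for some $X\ge0$, and let $0<\delta\le1$.*

1. *If $|F|\le1$ on $\mathcal D$, then $|F(\delta,0)|\le e^{-c\delta X}$.*
2. *There are a compact set $\mathcal K_\delta\subset\mathcal D$ and a number $\omega_\delta>0$ such that $|F|\le1$ on $\mathcal K_\delta$ implies $|F(\delta,0)|\le e^{-\omega_\delta X}$.*

*Proof.* Fix $\delta'\in[r/2,3r/4]$. Apply the two-constants theorem in the rectangle $|\operatorname{Re}\lambda|<\lambda_0+2$, $|\operatorname{Im}\lambda|<r/4$, slit along $[\lambda_0,\lambda_0+1]$. This gives $|F(\delta',0)|\le e^{-cX}$.

Apply it again at $\lambda=0$, in the half-plane $\operatorname{Re}\delta>0$ slit along $[r/2,3r/4]$. By Hopf's lemma, the harmonic measure of the slit is at least $c\delta$ on $(0,1]$. For the second statement, replace the half-plane by a relatively compact disc containing $\delta$ and the slit. ∎

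*Proof of Theorem 1.* Suppose a polynomial of degree at most $n$ has no zeros in a ball. Factoring it along lines shows that its values on the concentric ball of a quarter of the radius differ in modulus by a factor at most $2^n$.

Apply this to the ball of radius $\rho/2$ centered at $(\rho/2)1$, which lies in $\mathcal T$. For $a,a'\in\mathcal A_{\mathbb R}$ in the smaller ball, define

$$G_\beta=\frac{Z_\beta(a,a)Z_\beta(a',a')}{Z_\beta(a,a')Z_\beta(a',a)}-1 .$$

Then $|G_\beta|\le C_n:=4^n+1$ for all $\beta$, both on $\mathcal D$ and under the hypotheses of Proposition 3.

Take $(\delta,\lambda)\in\mathcal B$ and write $H=H'+N$, where $H'$ has chemical potential $\mu+1$. Lemma 2 applies to $H'$. Consider $G_\beta(\nu)$ for the Hamiltonian $H'+\nu N$.

Over the common denominator, the numerator of $G_\beta$ is a matrix element of the second exterior power of $e^{-\beta(H'+\nu N)}$. The norm of that operator is at most $e^{-\beta(E_0'+E_1')}$, where $E_0',E_1'$ are the two lowest eigenvalues of $H'+N\operatorname{Re}\nu$. Moreover,

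$$E_0'+E_1'\ge2\operatorname{Re}\nu-2\|H'\| .$$

The denominator tends to $1$ as $\operatorname{Re}\nu\to\infty$, uniformly in $\operatorname{Im}\nu$. So $e^{2\beta\nu}G_\beta(\nu)$ is bounded on the right half-plane. By the Phragmén–Lindelöf principle it is bounded by $C_n$.

Setting $\nu=1$ gives $|G_\beta|\le C_ne^{-2\beta}$ on $\mathcal B$. Lemma 4 then gives

$$|G_\beta(\delta,0)|\le C_ne^{-2c\delta\beta}.\tag{7}$$

Let $E_0\le E_1\le\dots$ be the even eigenvalues of $H(\delta,0)$, and let $f_j$ be the polynomials of orthonormal eigenvectors. The numerator of $G_\beta$ is

$$\sum_{i<j}e^{-\beta(E_i+E_j)}\,|f_i(a)f_j(a')-f_j(a)f_i(a')|^2 ,$$

and the denominator is $O(e^{-2\beta E_0})$. Since $f_0$ and $f_1$ are linearly independent, we can choose $a,a'$ so that the first term is nonzero. Letting $\beta\to\infty$ in (7) yields $E_1-E_0\ge2c\delta$. The size-dependent factor $C_n$ drops out.

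To include odd states, apply the same argument to two uncoupled copies of the box. This is allowed because we used only a symmetry group that is transitive on the sites. The even sector of the doubled system consists of even⊗even and odd⊗odd states. Every level of the second kind is degenerate by Kramers' theorem, so the unique lowest state is of the first kind. Hence $2E_{\rm odd}-2E_0\ge2c\delta$, where $E_{\rm odd}$ is the lowest odd eigenvalue. ∎

***Expansion about the vacuum:*** Let $e(\delta,\lambda)$ be the lowest even eigenvalue of $H(\delta,\lambda)$ divided by $V$. For $\lambda\in[\lambda_0,\lambda_0+1]$ we expand it as $\sum_me_m(\kappa)\delta^m$. To bound the coefficients at complex $\kappa$, we combine the exponential ansatz of coupled-cluster theory [16] with Combes–Thomas weights [17].

**Lemma 5.** *The coefficients $e_m$ are holomorphic for complex $\kappa$ within distance $1$ of $[-K,K]^4$. There they satisfy $|e_m|\le(Cm)^{7m}$.*

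*Proof.* At $\delta=0$ we have $Z_\beta(0,0)=1$. By Proposition 3 and the polynomial bound above, $Z_\beta(a,a)$ is then bounded in $\beta$ for all small $a$. Hence $H_1\ge0$ whenever Lemma 2 applies.

Use this with $\mu+2$ and $1/g-1$ in place of $\mu$ and $1/g$, which the choice of $K'$ permits. It gives $H_1\ge2N+g^2\mathcal C$ for real $\kappa$. Since $|g(\kappa)|\le g(\operatorname{Re}\kappa)$, for complex $\kappa$ we get

$$\operatorname{Re}H_1\ge2N+|g|^2\mathcal C .$$

In particular the vacuum is an isolated simple eigenvector of $H_1$, and the $e_m$ are holomorphic.

Let $d(X)$ be the diameter of a configuration $X$. Moving one particle from $x$ to $y$ changes $d$ by at most $|x-y|$. We conjugate $H_1$ by $e^{\eta d}$ and estimate the change of its Hermitian part:

- The Hermitian hopping is $O(\ell^{-2})$ and changes by a relative amount $O(\eta^2\ell^2)$.
- The anti-Hermitian hopping is $O(\ell^{-1})$ and contributes with a factor $O(\eta\ell)$.
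- The kernel $\chi(x,y)\ge0$ is the lattice heat kernel, whose exponential moments are bounded uniformly in $\ell$.

Schur's test therefore gives a constant $\eta_0\in(0,1]$ such that

$$\operatorname{Re}\big(e^{\eta d}H_1e^{-\eta d}\big)\ge N+|g|^2\mathcal C\qquad(0\le\eta\le\eta_0).\tag{8}$$

Write $\int dx=\ell^3\sum_x$, $\hat\psi_{x\sigma}=\ell^{-3/2}c_{x\sigma}$ and $\tilde\chi(x-y)=\ell^{-3}\chi(x,y)$. Identify vectors with polynomials in creation operators. The perturbed vacuum can be written as $e^S$, where $S=\sum_{m\ge1}\delta^mS_m$ is translation invariant and has no constant term. The eigenvalue equation reads

$$H_1S=Ve+\delta B^\dagger(\chi)+\delta B(\chi)S+\delta\!\int\! dx\,dy\,\tilde\chi(x-y)(\hat\psi_{y\downarrow}S)(\hat\psi_{x\uparrow}S)+g\!\int\! dx\,\hat\psi^\dagger_{x\uparrow}\hat\psi^\dagger_{x\downarrow}(\hat\psi_{x\downarrow}S)(\hat\psi_{x\uparrow}S).\tag{9}$$

Its vacuum component is $Ve=-\delta\langle0|B(\chi)S\rangle$. By induction, $S_m$ contains at most $2m$ particles.

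For a translation-invariant vector $S=\int dX\,S(X)\,\hat\psi^\dagger(x_1)\cdots\hat\psi^\dagger(x_N)$ with antisymmetric kernel, and with spins summed, set

$$\|S\|_\eta^2=V^{-1}\int dX\,e^{2\eta d(X)}|S(X)|^2 .$$

Antisymmetrization does not increase this norm. Translation invariance also gives $\int dX\,e^{2\eta d(x,X)}|S(x,X)|^2\le\|S\|_\eta^2$ for each $x$.

Let $S,S'$ have $N,N'$ particles, and let $\gamma=\eta'-\eta>0$ with $\eta'\le\eta_0$. We need four estimates.

(a) Suppose $H_1S=F+g\int dx\,\hat\psi^\dagger_{x\uparrow}\hat\psi^\dagger_{x\downarrow}\Psi_x$. Pair this equation with $e^{2\eta d}S$ and use (8) and the Cauchy–Schwarz inequality. The term $|g|^2\mathcal C$ absorbs the contact singularity, and we get

$$\|S\|_\eta\le\|F\|_\eta+\|\Psi\|_\eta,\qquad\|\Psi\|_\eta^2:=V^{-1}\int dx\,dX\,e^{2\eta d(x,X)}|\Psi_x(X)|^2 .$$

(b) For $\Psi_x=(\hat\psi_{x\downarrow}S)(\hat\psi_{x\uparrow}S')$, the inequality $d(x,X,X')\le d(x,X)+d(x,X')$ gives

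$$\|\Psi\|_\eta\le NN'\|S\|_\eta\|S'\|_\eta .$$

(c) The bilinear $\tilde\chi$ term in (9) has norm at most $CNN'\gamma^{-3/2}\|S\|_{\eta'}\|S'\|_\eta$. To see this, use $d(X,X')\le d(y,X)+|x-y|+d(x,X')$, and apply Cauchy–Schwarz with the measure $\tilde\chi(x-y)e^{\eta|x-y|}dx\,dy$. The spare weight $e^{-2\gamma|y-x_1|}$, with $x_1\in X$, integrates to at most $C\gamma^{-3}$.

(d) For $N\ge4$, Cauchy–Schwarz with the same spare weight and $\int\tilde\chi^2\le C$ gives

$$\|B(\chi)S\|_\eta\le CN^2\gamma^{-3/2}\|S\|_{\eta'} .$$

For $N=2$ it gives $|\langle0|B(\chi)S\rangle|\le CV\|S\|_0$. Also $\|B^\dagger(\chi)|0\rangle\|_\eta\le C$, since $\tilde\chi\le I(\chi)$.

Fix $M$ and put $\eta_m=\eta_0(1-m/M)$. Let $t_m$ be the sum over particle numbers of the $\eta_m$-norms of $S_m$. With $\Lambda=CM^{7/2}\ge1$, estimates (a)–(d) give $t_1\le\Lambda$ and

$$t_m\le\Lambda\Big(t_{m-1}+\sum_{i+j=m-1}t_it_j+\sum_{i+j=m}t_it_j\Big)\qquad(2\le m\le M).$$

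For $x=(4\Lambda)^{-2}$, the map $t\mapsto\Lambda(x+xt+xt^2+t^2)$ sends $[0,1/(4\Lambda)]$ into itself. So $\sum_{m\le M}t_mx^m\le1$. Therefore $|e_M|\le Ct_{M-1}\le(CM)^{7M}$. ∎

***Equation of state:*** We can now prove Theorem 2.

*Proof of Theorem 2.* Let $\kappa$ be real, and let $a$ be as in the proof of Theorem 1. The function

$$\varphi_\beta=-(\beta V)^{-1}\log Z_\beta(a,a)$$

is holomorphic on $\mathcal D$. We have $H_1\ge0$ at $\lambda=\lambda_0$, and the operators $B(\chi)$ and $d\Gamma(\chi)$ have norm at most $CV$. Hence

$$\operatorname{Re}\varphi_\beta\ge-C(1+|\delta|+|\lambda|)$$

for large $\beta$.

At real points $\varphi_\beta\to e\le0$. Indeed, the polynomial bound compares $Z_\beta(a,a)$ with $Z_\beta(a',a')$, and some $a'$ has nonzero overlap with a ground state. The Borel–Carathéodory and Vitali theorems now extend $e$ holomorphically to $\mathcal D$. The extension is continuous in $\kappa$ and bounded on compact sets, uniformly in $L$ and $\ell$.

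For $\lambda\in[\lambda_0,\lambda_0+1]$, Proposition 3 allows the same argument on the disc $|\delta|<r$. Cauchy's estimate then gives

$$|e_m|\le C(7r/8)^{-m}\qquad(\kappa\text{ real}).\tag{10}$$

Consider the Chebyshev coefficients along the chosen direction,

$$p_j(\delta,\lambda)=\frac2\pi\int_0^\pi e\big(\delta,\lambda;\kappa+\tfrac12\hat\kappa\cos\theta\big)\cos j\theta\,d\theta .$$

They are holomorphic on $\mathcal D$ and bounded on compact sets uniformly in $j$. On $\mathcal B$ we expand them in $\delta$. The term of order $m$ is bounded by (10), and also by Lemma 5 on the Bernstein ellipse of parameter $2$. Thus

$$|p_j|\le\sum_m\min\big\{C(6/7)^m,\ 2(Cm)^{7m}2^{-j}\big\}\le Ce^{-cj/\log j}\qquad(j\ge2),$$

where the sum is split at a small multiple of $j/\log j$.

By Lemma 4(2), the same bound holds at $(\delta,0)$ with constants depending on $\delta$. There $e$ is the true ground-state energy density, by Theorem 1. The Chebyshev polynomials satisfy $|T_j^{(k)}(0)|\le j^k$, so

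$$|\partial_{\hat\kappa}^ke|\le2^k\sum_{j\ge1}j^k|p_j(\delta,0)|\le\big[C_\delta\,k\log(k+1)\big]^k .\qquad∎$$

***Conclusions:*** With an arbitrarily weak pair source, any bounded path from the BCS regime through unitarity to the molecular regime is a path of unique, gapped many-body ground states. This holds for Rashba, Dresselhaus and mixed couplings, uniformly in the thermodynamic and zero-range limits. The density, the compressibility and the contact are obtained from derivatives of $e$, and these derivatives are smooth along the path. The crossover inferred in [2] from the saddle point spectrum therefore holds, in this sense, for the exact gas.

The source cannot simply be dropped from the theorems. At $\delta=0$, levels of different particle number cross as $\mu$ varies. Moreover $e$ vanishes identically for very negative $\mu$, so it is not quasi-analytic. Our bounds degenerate as $\delta\to0$, and they do not exclude singularities that exist only at $\delta=0$. We have not addressed positive temperature, the uniqueness of the limit $\ell\to0$, or the optimal dependence of the gap on $\delta$.
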